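\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand*{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\dG}{\mathsf d\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lc}{\lambda_{\mathsf c}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{\scshape Ground States and Ground State Energy\\ of the Spin Boson Model\\ Throughout the Localized Phase}
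\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the massless spin boson model in an external magnetic field, assuming only $v,\omega^{-1/2}v\in L^2$. For every coupling and every field, apart from the critical point, we construct a ground state with finite boson number in a coherent representation, and we determine all coherent representations that carry a ground state. In the localized phase there are exactly two. The proof rests on a modulus of continuity for the magnetization, valid for every form factor and every coupling above the critical one. For sub-Ohmic form factors with exponent $s$, we deduce that in this phase the $n$-th field derivative of the ground state energy is bounded by $C^n(n!)^{1/(1-s)}$ up to the coexistence line.
\end{abstract}

\section{Introduction}

This paper concerns the ground states of a two-level system that is coupled with strength $\lambda$ to a massless boson field and placed in a magnetic field $\mu$. The bosons have dispersion $\omega$ and form factor $v$. Hasler, Hinrichs and Siebert \cite{HHS22} expressed the $\mu$-derivatives of the ground state energy $E(\lambda,\mu)$ through a continuous Ising model, assuming a spectral gap. For small $\lambda$ they bounded the second derivative at $\mu=0$ uniformly in the gap. They concluded that a ground state exists for $\mu=0$ and small $\lambda$, if $\omega^{-1/2}v\in L^2$ and some regularity conditions hold.

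We extend this theorem to all $(\lambda,\mu)$ other than the critical points $(\pm\lc,0)$, and we drop the regularity conditions. Here $\lc$ is the threshold for spontaneous magnetization. A magnetized spin may bind infinitely many soft bosons, so the ground state has to be sought in a coherent representation, labeled by a displacement $f$ that need not be square-integrable. Our main result, Theorem~\ref{thm:gs}, says that a ground state exists if and only if
\[
f-r\lambda v/\omega\in L^2\qquad\text{for } r=-\partial_\mu E(\lambda,\mu+)\ \text{ or }\ r=-\partial_\mu E(\lambda,\mu-).
\]
It is then unique and has finite boson number. This statement can fail at the critical points. The principal new case is the localized phase $\mu=0$, $|\lambda|>\lc$. For sub-Ohmic form factors we also bound all derivatives of $E$ in this phase. The Ising estimates needed for $\mu\neq0$ and for $|\lambda|<\lc$ follow classical lines, and we include them to cover the whole phase diagram.

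Infrared-singular ground states in Fock space were constructed at small coupling in \cite{HH11,BBKM17,HHS21,HHS22}. Betz, Hinrichs, Kraft and Polzer \cite{BHKP25} showed that they disappear beyond a single threshold; see \cite{HP25} for further criteria. Spohn \cite{Spo89} analyzed the transition in the Ohmic case for zero temperature limits of thermal states. Ground states in coherent representations are known for the Nelson model \cite{Ara01,DG04}, where the coefficient of the infrared singularity is a constant. In the spin boson model this coefficient is the fluctuating spin, and one has to control truncated correlations of a long-range Ising model in its whole ordered phase. Such control is known for the nearest-neighbor lattice model \cite{DGR20}, and for power-law chains at low temperature \cite{BC26}. The inverse-square chain has an ordered phase with infinite susceptibility \cite{IN88}, so a bound on the second derivative cannot be expected for general $v$.

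Our method is to switch on part of the coupling one frequency at a time, starting from a model that is already ordered. Ginibre's inequality \cite{Gin70} bounds the deviation of each step from mean-field theory by the frequency times the gain in magnetization, so these errors can be summed. Lebowitz and Pfister \cite{LP81} used an inequality of this kind to bound the surface tension. For higher derivatives we combine a flow equation as in \cite{Pol84,BK87} with the Lee--Yang theorem. The passage to ground states uses massive approximations and compactness, as in \cite{GLL01,HHS21}, and an argument from \cite{DG04} for the converse.

Section~\ref{sec:model} defines the model and states the results on the ground state energy. They are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:gs} we apply them to prove Theorem~\ref{thm:gs}. Appendix~\ref{app:lattice} transfers classical inequalities from the lattice, Appendix~\ref{app:sub} treats $|\lambda|<\lc$, and Appendix~\ref{app:crit} shows that the critical points have to be excluded.

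\subsubsection*{\textsc{General Notation}}
We write $L^2=L^2(\R^d)$ and omit tensor products with identities. Inner products are antilinear in the first argument. The covariance of two random variables is $\av{Y;Y'}$, and $u_n(Y_1,\dots,Y_n)$ is the joint cumulant (Ursell function). A ground state is an eigenvector for the infimum of the spectrum.

\section{Model and Results}\label{sec:model}

\subsection{Spin Boson Model in Coherent Representations}

Let $\cH=\C^2\otimes\mathcal F(L^2)$, where $\mathcal F$ denotes the bosonic Fock space. We use the field operator $\ph(g)=2^{-1/2}(a(g)+a^\dagger(g))$, the pointwise annihilation operators $a(k)$ and the number operator $N=\dG(1)$. The following is assumed throughout.

\begin{hyp}\label{hyp}
The function $\omega:\R^d\to[0,\infty)$ is measurable and positive almost everywhere, $v\ne0$, and $v,\omega^{-1/2}v\in L^2$.
\end{hyp}

With $S=-\sigma_x$, the Hamiltonian of \cite{HHS22} and its ground state energy are
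\[
H(\lambda,\mu)=\sigma_z+\dG(\omega)-S(\lambda\ph(v)+\mu),\qquad E(\lambda,\mu)=\inf\sigma(H(\lambda,\mu)).
\]
Let $\cC$ be the space of measurable $f$ with $\omega^{1/2}f,\omega f\in L^2$. It contains $v/\omega$. For $f\in\cC$, the substitution $a(k)\to a(k)+2^{-1/2}f(k)$ gives the Hamiltonian in the coherent representation $f$,
\begin{equation}\label{eq:Hf}
H_f(\lambda,\mu)=H(\lambda,\mu)+\ph(\omega f)-\lambda\Re\av{v,f}S+\tfrac12\|\omega^{1/2}f\|^2 .
\end{equation}

\begin{lem}\label{lem:Hf}
The operator $H_f(\lambda,\mu)$ is selfadjoint on $\cD(\dG(\omega))$, and the infimum of its spectrum is $E(\lambda,\mu)$. If $f,f'\in\cC$ and $f-f'\in L^2$, then $H_f$ and $H_{f'}$ are intertwined by a unitary that commutes with $S$ and preserves $\cD(N^{1/2})$.
\end{lem}
\begin{proof}
Selfadjointness follows from the Kato--Rellich theorem and the standard bound
\begin{equation}\label{eq:relbound}
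\|\ph(g)\psi\|\le\sqrt2\,\|\omega^{-1/2}g\|\,\|\dG(\omega)^{1/2}\psi\|+\|g\|\,\|\psi\|.
\end{equation}
The unitary is the Weyl operator that displaces by $2^{-1/2}(f-f')\in\cD(\omega)$. In particular, $H_{f_n}$ is equivalent to $H$ for $f_n=f\mathbf 1_{\{\omega>1/n\}}$. By \eqref{eq:relbound}, $H_{f_n}\to H_f$ in the norm resolvent sense, so the spectra agree.
\end{proof}

The unitary $\sigma_z(-1)^N$ maps $S$ to $-S$ and $H_f(\lambda,\mu)$ to $H_{-f}(\lambda,-\mu)$. The unitary $(-1)^N$ maps $H_f(\lambda,\mu)$ to $H_{-f}(-\lambda,\mu)$. In proofs we may therefore take $\lambda,\mu\ge0$.

\subsection{The Continuous Ising Model}

Let $\rho_\lambda$ be the finite measure on $(0,\infty)$ given by
\[
\rho_\lambda(B)=\lambda^2\int_{\{\omega\in B\}}\frac{|v(k)|^2}{\omega(k)}\,dk .
\]
Every measure $\rho$ below arises in this way from some pair satisfying Hypothesis~\ref{hyp}. Put
\[
w_x(t)=\frac x2e^{-x|t|},\qquad J_\rho(t)=\int w_x(t)\,\rho(dx).
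\]
Note that $\int w_x=1$. Let $X$ be the stationary Markov process on $\{\pm1\}$ that flips at rate one, and set
\begin{equation}\label{eq:Z}
Z_T(\rho,h)=\EE\Big[\exp\Big(\frac12\int_0^T\!\!\int_0^TJ_\rho(t-s)X_sX_t\,ds\,dt+h\int_0^TX_t\,dt\Big)\Big].
\end{equation}
By \cite[Corollary 2.6, Lemma 2.9]{HHS22} and the symmetry $X\to-X$,
\begin{equation}\label{eq:bloch}
E(\lambda,\mu)=-1-p(\rho_\lambda,\mu),\qquad p(\rho,h)=\lim_{T\to\infty}\frac1T\ln Z_T(\rho,h).
\end{equation}
There it is also assumed that $\omega(k)=\omega(-k)$ and $v(k)=\overline{v(-k)}$. This is no restriction. The bosons orthogonal to all vectors $F(\omega)v$ decouple, so $E$ depends only on $\rho_\lambda$ and $\mu$. The same $\rho_\lambda$ is produced by the even functions $\omega(k\operatorname{sgn}t)$ and $|v(k\operatorname{sgn}t)|\mathbf 1_{\{|t|\le1/2\}}$ of $(k,t)\in\R^{d+1}$.

The next statement collects consequences of classical theorems on ferromagnets.

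\begin{prop}\label{prop:basic}
For every $\lambda$, the function $E(\lambda,\cdot)$ is real analytic on $\R\setminus\{0\}$, and there
\begin{equation}\label{eq:ursell}
\partial_\mu^nE(\lambda,\mu)=-\lim_{T\to\infty}\frac1T\int_{[0,T]^n}u_n(X_{t_1},\dots,X_{t_n})\,dt_1\cdots dt_n ,
\end{equation}
where the cumulants refer to the Gibbs measure with partition function $Z_T(\rho_\lambda,\mu)$. For $\mu>0$, the magnetization $M(\lambda,\mu)=-\partial_\mu E(\lambda,\mu)\in(0,1]$ is concave in $\mu$ and nondecreasing in $\mu$ and $|\lambda|$. If
\[
m(\lambda)=M(\lambda,0+),\qquad \lc=\sup\{\lambda\ge0:m(\lambda)=0\},
\]
then $\|\omega^{-1/2}v\|^{-1}\le\lc\le\infty$.
\end{prop}

\subsection{Ground State Energy}\label{subsec:energy}

Let $\lambda>\lc$, and fix $\lambda_0\in(\lc,\lambda)$ and $m_*\in(0,m(\lambda_0))$. Let $2\alpha_0$ be the total mass of $\rho'=\rho_\lambda-\rho_{\lambda_0}$, and let
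\[
q(\alpha)=\inf\{x:\rho'((0,x])\ge\alpha\},\qquad 0<\alpha<2\alpha_0 .
\]
This function is positive and nondecreasing, and it maps Lebesgue measure to $\rho'$. Our central estimate is the following.

\begin{thm}\label{thm:modulus}
For all $\lambda>\lc$ and $\mu>0$,
\[
M(\lambda,\mu)-m(\lambda)\le\frac3{m_*}\exp\Big(-\int_0^{\alpha_0}\frac{d\alpha}{\alpha+m_*^{-2}(2\mu+q(\alpha))}\Big).
\]
\end{thm}

The right hand side need not be $O(\mu)$. However, it is always small enough to make the following integral converge. This integral takes over the role that the second derivative has in \cite{HHS22}.

\begin{cor}\label{cor:integral}
For $\lc<\lambda_0<\lambda$,
\[
\int_{\R^d}\frac{|v(k)|^2}{\omega(k)^2}\big(M(\lambda,\omega(k))-m(\lambda)\big)\,dk\le\frac{18}{(\lambda^2-\lambda_0^2)\,m(\lambda_0)^3}.
\]
\end{cor}
\begin{proof}
Put $F(x)=(M(\lambda,x)-m(\lambda))/x$, which is nonincreasing by concavity. The left hand side, multiplied by $\lambda^2-\lambda_0^2$, equals $\int_0^{2\alpha_0}F(q(\alpha))\,d\alpha\le2\int_0^{\alpha_0}F(q(\alpha))\,d\alpha$. Let $c=3m_*^{-2}$ and $I(\alpha)=\int_\alpha^{\alpha_0}(\beta+cq(\beta))^{-1}d\beta$. Apply Theorem~\ref{thm:modulus} with $\mu=q(\alpha)$ and split the integral at $\alpha$. Since $q$ is nondecreasing,
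\[
F(q(\alpha))\le\frac{3}{m_*q(\alpha)}\exp\Big(-\int_0^\alpha\frac{d\beta}{\beta+cq(\alpha)}-I(\alpha)\Big)
=\frac{3c}{m_*}\,\frac{e^{-I(\alpha)}}{\alpha+cq(\alpha)}=\frac9{m_*^3}\,\frac{d}{d\alpha}e^{-I(\alpha)} .
\]
Integrate and let $m_*\uparrow m(\lambda_0)$.
\end{proof}

For sufficiently singular form factors, the energy has a full asymptotic expansion on either side of $\mu=0$.

\begin{thm}\label{thm:derivatives}
Let $|\lambda|>\lc$.
\begin{enumerate}
\item[\rm(i)] If $\int_0^1\rho_1((0,x])^{-1}dx<\infty$, then $\sup_{\mu\ne0}|\partial_\mu^2E(\lambda,\mu)|<\infty$.
\item[\rm(ii)] If $\rho_1((0,x])\ge cx^s$ for some $c>0$, $s\in(0,1)$ and all $x\in(0,1]$, then there is $C<\infty$ such that
\[
|\partial_\mu^nE(\lambda,\mu)|\le C^n(n!)^{1/(1-s)}\qquad\text{for all } n\ge1,\ \mu\ne0 .
\]
In particular, all one-sided derivatives at $\mu=0$ exist and are the limits of \eqref{eq:ursell} as $\mu\to0\pm$.
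\end{enumerate}
\end{thm}

\begin{rem}
The exponent $1/(1-s)$ is the one suggested by the droplet picture, in which a reversed interval of length $\ell$ has weight about $\exp(-c\ell^{1-s}-2m\mu\ell)$; compare \cite{Isa84}. We do not prove a matching lower bound.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Differential Inequalities}

We work on the circle $\TT=\R/T\mathbb Z$. In \eqref{eq:Z}, replace $J_\rho$ by its periodization $J_\rho^T=\sum_{n\in\mathbb Z}J_\rho(\cdot+nT)$ and insert the factor $\mathbf 1_{\{X_0=X_T\}}$. Call the result $e^{Tp_T(\rho,h)}$, and let $\av{\cdot}$ be the associated translation invariant Gibbs measure. Set
\[
M_T=\av{X_0}=\partial_hp_T,\qquad G(t)=\av{X_0;X_t},\qquad \chi_T=\int_\TT G=\partial_hM_T .
\]
The function $G$ is even and periodic. For complex $\phi_i\in L^\infty(\TT)$, write $X(\phi)=\int_\TT\phi(t)X_t\,dt$ and
\[
U_n(t;\phi_1,\dots,\phi_n)=u_{n+1}(X_t,X(\phi_1),\dots,X(\phi_n)),\qquad
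V_n=\frac1{n!}\sup_{\|\phi_i\|_\infty\le1}|U_n(0;\phi_1,\dots,\phi_n)| .
\]
Thus $|\partial_h^nM_T|\le n!\,V_n$. The following facts are proved in Appendix~\ref{app:lattice}.

\begin{lem}\label{lem:classical}
Let $h>0$.
\begin{enumerate}
\item[\rm(i)] $G\ge0$, and $M_T$ is nondecreasing under a pointwise increase of $J_\rho$. As a function of $h$, $M_T$ is concave and increases from $0$ to $1$, and $0<\chi_T\le1/h$.
\item[\rm(ii)] $M_T\,|G(s)-G(s-t)|\le\av{X_0X_t;X_s}\le M_T\,(G(s)+G(s-t))$.
\item[\rm(iii)] $V_n\le(17/h)^n$ for $n\ge1$.
\item[\rm(iv)] $p(\rho,\cdot)$ extends analytically to $\Re h>0$, with $\Re\partial_hp\ge0$. If $T_j\to\infty$ and $J_{\rho_j}\to J_\rho$ in $L^1(\R)$, then $p_{T_j}(\rho_j,\cdot)$, $T_j^{-1}\ln Z_{T_j}(\rho_j,\cdot)$ and $p(\rho_j,\cdot)$ converge to $p(\rho,\cdot)$ with all derivatives, locally uniformly in $h>0$.
\end{enumerate}
\end{lem}

At finite $T$, all these expectations are smooth functions of $(J^T_\rho,h)\in L^1(\TT)\times\R$. Let $D_x$ be the derivative in the direction $w_x^T$, that is, with respect to adding mass to $\rho$ at the frequency $x$.

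\begin{lem}\label{lem:diff}
For $x,h>0$, we have $0\le D_xM_T\le M_T\chi_T$ and
\begin{equation}\label{eq:key}
M_T^2\le2D_xp_T\le M_T^2+x\,\frac{D_xM_T}{M_T}+\frac1{hT}.
\end{equation}
\end{lem}
\begin{proof}
By translation invariance,
\[
2D_xp_T=\int_0^\infty xe^{-xt}\av{X_0X_t}\,dt=M_T^2+g,\qquad g=\int_0^\infty xe^{-xt}G(t)\,dt\ge0 .
\]
Differentiating in $h$ gives
\[
2D_xM_T=\int_0^\infty xe^{-xt}\int_\TT\av{X_0X_t;X_s}\,ds\,dt .
\]
Hence $0\le D_xM_T\le M_T\chi_T$ by Lemma~\ref{lem:classical}(ii). Next, $\int_\TT|G(s)-G(s-t)|\,ds$ is the total variation on $\TT$ of the function $s\mapsto\int_{s-t}^sG$. This function takes the value $\int_0^tG$ and has mean $t\chi_T/T$. Its total variation is at least twice the difference of these numbers. The lower bound in Lemma~\ref{lem:classical}(ii) thus yields
\[
D_xM_T\ge M_T\int_0^\infty xe^{-xt}\Big(\int_0^tG-\frac{t\chi_T}T\Big)dt=\frac{M_T}x\Big(g-\frac{\chi_T}T\Big).
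\]
Since $\chi_T\le1/h$, this proves \eqref{eq:key}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:basic}}]
Everything except the bound on $\lc$ follows from \eqref{eq:bloch}, Lemma~\ref{lem:classical} and $M(0,\mu)=\mu(1+\mu^2)^{-1/2}$. Put $A=\lambda^2\|\omega^{-1/2}v\|^2$ and $\bar m=M_T(\rho_\lambda,\mu)$. For $t\in[0,1]$, define $y(t)$ by $M_T(t\rho_\lambda,y(t))=\bar m$. Lemma~\ref{lem:diff} gives $-y'\le A\bar m$, so $\bar m\le M_T(0,\mu+A\bar m)$. Letting $T\to\infty$, we find $M(\lambda,\mu)\le\mu+AM(\lambda,\mu)$. Thus $m(\lambda)=0$ if $A<1$.
\end{proof}

\subsection{The Magnetization in the Localized Phase}\label{subsec:flow}

We use the notation of Section~\ref{subsec:energy} and remove $\rho'$ from $\rho_\lambda$, lowest frequencies first:
\begin{equation}\label{eq:path}
\rho^{(\alpha)}=\rho_\lambda-\int_0^\alpha\delta_{q(\beta)}\,d\beta,\qquad0\le\alpha\le\alpha_0 .
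\end{equation}
Then $\rho^{(\alpha)}\ge\rho_{\lambda_0}$. Write $M_T^{(\alpha)}(h)=M_T(\rho^{(\alpha)},h)$, and let $M^{(\alpha)}(h)$ be its limit as $T\to\infty$. The curve $\alpha\mapsto J_{\rho^{(\alpha)}}\in L^1$ is Lipschitz, with derivative $-w_{q(\alpha)}$ outside a countable set. So finite volume quantities are Lipschitz in $\alpha$, and $\partial_\alpha=-D_{q(\alpha)}$ almost everywhere.

Theorem~\ref{thm:modulus} is the case $\beta=0$ of the next statement.

\begin{prop}\label{prop:modulus}
For $x>0$ and $0\le\beta\le\min\{x,\alpha_0\}$,
\[
M^{(0)}(x)-M^{(\beta)}(0+)\le\frac3{m_*}\exp\Big(-\int_\beta^{\alpha_0}\frac{d\alpha}{\alpha+m_*^{-2}(2x+q(\alpha))}\Big).
\]
\end{prop}
\begin{proof}
Fix $h\in(0,x)$. Take $T$ so large that $M_T(\rho_{\lambda_0},h)\ge m_*$. Then $M_T^{(\alpha)}(h)\ge m_*$ for all $\alpha$. Put
\[
\bar m=M_T^{(0)}(x),\qquad \eps(\alpha)=\bar m-M_T^{(\alpha)}(h)\in(0,\bar m-m_*].
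\]
The function $\eps$ is nondecreasing. Define $y(\alpha)$ by $M_T^{(\alpha)}(y(\alpha))=\bar m$. By the implicit function theorem and Lemma~\ref{lem:diff}, $0\le y'\le\bar m$. Hence $x\le y(\alpha)\le x+\bar m\alpha$. Consider
\[
\Phi(\alpha)=2\int_h^{y(\alpha)}\big(\bar m-M_T^{(\alpha)}(z)\big)dz
=2\bar m\,(y(\alpha)-h)-2p_T(\rho^{(\alpha)},y(\alpha))+2p_T(\rho^{(\alpha)},h).
\]
The integrand is convex in $z$ and decreases from $\eps$ to $0$. Therefore
\begin{equation}\label{eq:Phi1}
0\le\Phi\le(x+\bar m\alpha)\,\eps .
\end{equation}
When we differentiate $\Phi$, the terms containing $y'$ cancel. The lower bound in \eqref{eq:key} at the field $y(\alpha)$ and the upper bound at the field $h$ give
\begin{equation}\label{eq:Phi2}
\Phi'\ge\bar m^2-(\bar m-\eps)^2-\frac{q\,\eps'}{m_*}-\frac1{hT}.
\end{equation}

For $0<\delta<\alpha_0$, let $R(\alpha)=m_*^{-1}\big(x+\delta^{-1}\int_\alpha^{\alpha+\delta}q\big)$. This function is Lipschitz and nondecreasing on $[0,\alpha_0]$, and $R\ge\max\{x,q/m_*\}$. Set
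\[
\ell=x+\bar m\alpha+R,\qquad u=\frac{\Phi+R\eps}{\ell}.
\]
By \eqref{eq:Phi1}, $0<u\le\eps$. By \eqref{eq:Phi2}, and since $z(2\bar m-z)$ increases on $[0,\bar m]$,
\[
(\ell u)'\ge\eps(2\bar m-\eps)+R'\eps-\frac1{hT}\ge u(2\bar m-u)+R'u-\frac1{hT}.
\]
As $\ell'=\bar m+R'$, we obtain the logistic inequality
\[
\ell u'\ge u(\bar m-u)-\frac1{hT}.
\]
On $[\beta,\alpha_0]$ we have $\ell u\ge x\eps(\beta)$ and $m_*\le\bar m-u\le1$. Hence
\[
\frac d{d\alpha}\ln\frac u{\bar m-u}\ge\frac{\bar m}\ell-\frac1{hTxm_*\eps(\beta)},
\qquad\text{where}\quad\frac{\bar m}{\ell}\ge\frac1{\alpha+(x+R)/m_*}.
\]
Moreover, $\beta\le x\le R$ implies $\ell(\beta)\le3R(\beta)$, so $u(\beta)\ge\eps(\beta)/3$. Integrating from $\beta$ to $\alpha_0$, we find
\[
\frac{\eps(\beta)}3\le\frac1{m_*}\exp\Big(-\int_\beta^{\alpha_0}\frac{d\alpha}{\alpha+(x+R)/m_*}+\frac{\alpha_0}{hTxm_*\eps(\beta)}\Big).
\]
As $T\to\infty$, $\eps(\beta)$ tends to $M^{(0)}(x)-M^{(\beta)}(h)$. If this limit is positive, the last term in the exponent tends to zero. If it is zero, the resulting bound is trivial. Finally, let $h\downarrow0$ and $\delta\downarrow0$, and use that $R\to(x+q)/m_*$ almost everywhere.
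\end{proof}

\subsection{Derivatives of the Ground State Energy}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:derivatives}(i)}]
We have $q(\alpha)>z$ if and only if $\rho'((0,z])<\alpha$. Hence
\[
\int_0^{\alpha_0}\frac{q(\alpha)}{\alpha^2}\,d\alpha\le\int_0^{q(\alpha_0)}\frac{dz}{\rho'((0,z])}<\infty .
\]
In Proposition~\ref{prop:modulus}, the integrand is at least $(\alpha+2m_*^{-2}x)^{-1}-m_*^{-2}q(\alpha)\alpha^{-2}$. It follows that $M^{(0)}(x)-M^{(\beta)}(0+)\le Cx$ whenever $\beta\le\min\{x,\alpha_0\}$. By concavity and monotonicity,
\begin{equation}\label{eq:chi}
\partial_hM^{(\alpha)}(h)\le\frac{M^{(0)}(h/m_*)-M^{(\alpha)}(0+)}h\le\frac C{m_*}
\qquad\text{for } 0\le\alpha\le\alpha_0,\ h>m_*\alpha .
\end{equation}
The case $\alpha=0$ is the claim.
\end{proof}

\begin{lem}\label{lem:flow}
For $n\ge0$ and $\|\phi_i\|_\infty\le1$, the cumulant $U_n=U_n(0;\phi_1,\dots,\phi_n)$ satisfies
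\[
\frac1{n!}\big|(D_x-M_T\partial_h)U_n\big|\le\frac{(n+1)(n+2)}2\Big(\frac x2+\frac1T\Big)V_{n+2}+\frac{n+1}2\sum_{j=1}^nV_jV_{n+1-j}.
\]
\end{lem}
\begin{proof}
Add a time-dependent field $\phi$ to $h$ and mark the resulting expectations with $\phi$. Keeping $M_T$ at its value for $\phi=0$, we have
\[
(D_x-M_T\partial_h)\av{X_0}_\phi=\iint_{\TT^2}w_x^T(s-t)\Big[\frac12u_3^\phi(X_0,X_s,X_t)+\av{X_0;X_s}_\phi\big(\av{X_t}_\phi-M_T\big)\Big]ds\,dt .
\]
Write $w_x^T=\sum_kc_ke_k$ with $e_k(t)=e^{ikt}$ and $k\in\frac{2\pi}T\mathbb Z$. Then $c_k=T^{-1}x^2/(x^2+k^2)>0$ and $\sum_kc_k=\frac x2\coth\frac{xT}2\le\frac x2+\frac1T$. Differentiating at $\phi=0$ in the directions $\phi_1,\dots,\phi_n$ gives
\begin{align*}
(D_x-M_T\partial_h)U_n={}&\frac12\sum_kc_kU_{n+2}(0;\phi_1,\dots,\phi_n,e_k,e_{-k})\\
&+\sum_{\emptyset\ne I\subset\{1,\dots,n\}}U_{n+1-|I|}\big(0;\phi_{I^c},\,w_x^T*U_{|I|}(\cdot\,;\phi_I)\big).
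\end{align*}
By translation invariance, $\|w_x^T*U_j(\cdot\,;\phi_I)\|_\infty\le j!\,V_j$. So the terms with $|I|=j$ contribute at most $n!\,(n+1-j)V_jV_{n+1-j}$. Symmetrizing in $j$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:derivatives}(ii)}]
Put $\gamma=1/s-1$. The assumption gives $q(\alpha)\le C\alpha^{1+\gamma}$ on $(0,\alpha_0]$. Let $y_*=m_*\alpha_0$. For $\mu\ge y_*$ the claim follows from Lemma~\ref{lem:classical}(iii), so let $0<\mu<y_*$. Below, $T$ is large depending on $\mu$, and constants do not depend on $\mu$, $T$ or $n$.

\emph{Step 1: A system of inequalities.} Let $y(\alpha)$ now solve $y'=M_T^{(\alpha)}(y)$ with $y(0)=\mu$. For large $T$ we have $m_*\le y'\le1$. Thus $y\ge\mu+m_*\alpha$, and we can use $y\in[\mu,y_*]$ as the parameter. Let $V_n(y)$ be the value of $V_n$ for the measure $\rho^{(\alpha)}$ and the field $y=y(\alpha)$. It is continuous in $y$. For large $T$ we have $q(\alpha)/2+1/T\le Cy^{1+\gamma}$. Also $V_1(y)=\chi_T\le C$, by \eqref{eq:chi} and Lemma~\ref{lem:classical}(iv). Along the curve, $-d/d\alpha=D_{q(\alpha)}-M_T\partial_h$. We integrate Lemma~\ref{lem:flow} and take the supremum over the $\phi_i$. For $n\ge2$ and $\mu\le y\le z\le y_*$, this gives
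\begin{equation}\label{eq:system}
V_n(y)\le V_n(z)+C_1\int_y^z\Big[n^2t^{1+\gamma}V_{n+2}(t)+nV_n(t)+n\sum_{j=2}^{n-1}V_j(t)V_{n+1-j}(t)\Big]dt .
\end{equation}

\emph{Step 2: A barrier.} For parameters $L\ge3$ and $0<\kappa\le y_*$, and for $n\ge2$, define
\[
y_n=\kappa n^{-1/\gamma},\qquad b_n(y)=y_n^{-1}e^{(1-y/y_n)_+},\qquad B_n(y)=\frac8{L^2n^2}\big(17L\,b_n(y)\big)^n .
\]
Since $n^2L^{2-n}\le4$, Lemma~\ref{lem:classical}(iii) shows that
\begin{equation}\label{eq:start}
V_n(y)\le\tfrac12B_n(y)\qquad\text{for } y\ge y_n .
\end{equation}
Now let $y<y_n$, so that $-B_n'=nB_n/y_n$ and $b_n\le e/y_n$. The function $t\mapsto te^{1-yt}$ increases on $[0,1/y]$, so $b_j\le b_n$ for $j\le n$. Also $\sum_{j=2}^{n-1}j^{-2}(n+1-j)^{-2}\le3n^{-2}$ and $b_{n+2}\le(1+2/n)^{1/\gamma}b_n$. With a constant $C_2$ that depends only on $\gamma$, we get
\[
\sum_{j=2}^{n-1}B_jB_{n+1-j}\le\frac{C_2B_n}{Ly_n},\qquad B_{n+2}\le\frac{C_2L^2B_n}{y_n^2}.
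\]
Because $ny_n^\gamma=\kappa^\gamma$ and $y_n\le\kappa$, it follows that
\begin{equation}\label{eq:barrier}
C_1\Big[n^2y^{1+\gamma}B_{n+2}+nB_n+n\sum_{j=2}^{n-1}B_jB_{n+1-j}\Big]\le C_1\Big(C_2L^2\kappa^\gamma+\kappa+\frac{C_2}L\Big)(-B_n')\le-B_n',
\end{equation}
if we choose first $L$ large and then $\kappa$ small.

\emph{Step 3: Comparison.} Suppose $V_n(y)\ge B_n(y)$ for some $n\ge2$ and $y\in[\mu,y_*]$. By \eqref{eq:start} this requires $y<y_n$, which leaves only finitely many $n$. By continuity there is a largest such $y$, with an index $n$. On $[y,y_*]$ we have $V_j\le B_j$ for all $j\ge2$. Now \eqref{eq:system} with $z=y_n$, \eqref{eq:start} and \eqref{eq:barrier} give
\[
V_n(y)\le\tfrac12B_n(y_n)+B_n(y)-B_n(y_n)<B_n(y),
\]
a contradiction. Hence $V_n(\mu)\le B_n(\mu)\le(17eL/\kappa)^nn^{n/\gamma}$. Letting $T\to\infty$, we obtain $|\partial_\mu^{n+1}E(\lambda,\mu)|\le C^n(n!)^{1+1/\gamma}$ for $n\ge2$, and $1+1/\gamma=1/(1-s)$. The first two derivatives are bounded by $|M|\le1$ and by part (i).
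\end{proof}

\section{Existence of Ground States}\label{sec:gs}

We now turn the estimates on the magnetization into a classification of ground states. Put
\[
\mathcal R(\lambda,\mu)=\{M(\lambda,\mu)\}\quad\text{for }\mu\ne0,\qquad\mathcal R(\lambda,0)=\{m(\lambda),-m(\lambda)\}.
\]

\begin{thm}\label{thm:gs}
Assume Hypothesis~\ref{hyp}, let $(\lambda,\mu)\in\R^2\setminus\{(\pm\lc,0)\}$, and let $f\in\cC$.
\begin{enumerate}
\item[\rm(i)] $H_f(\lambda,\mu)$ has a ground state if and only if $f-r\lambda v/\omega\in L^2$ for some $r\in\mathcal R(\lambda,\mu)$.
\item[\rm(ii)] In this case the normalized ground state $\psi$ is unique up to a phase, lies in $\cD(N^{1/2})$, and satisfies $\av{\psi,S\psi}=r$.
\item[\rm(iii)] If $\mu=0$ and $|\lambda|>\lc$, then $v/\omega\notin L^2$, so the two classes in {\rm(i)} are distinct. For $f=\pm m(\lambda)\lambda v/\omega$ and every $\lambda_0\in(\lc,|\lambda|)$,
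\[
\|N^{1/2}\psi\|^2\le\frac{36\,\lambda^2}{(\lambda^2-\lambda_0^2)\,m(\lambda_0)^3}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Since $\lc>0$, the case $f=0$, $\mu=0$ contains \cite[Theorem 4.1]{HHS22}. The result of \cite{BHKP25} is that $H(\lambda,0)$ has no ground state for large $|\lambda|$ if $\omega$ is even and $\int|v|^2e^{-t\omega}dk\ge c(1+t^2)^{-1}$ for all $t>0$. By Theorem~\ref{thm:gs}, this lower bound implies $\lc<\infty$. Evenness plays no role for this conclusion, because $\lc$ depends only on $\rho_1$.
\end{rem}

\begin{ex}
Let $d=3$, $\omega(k)=|k|$ and $v(k)=\mathbf 1_{\{|k|\le1\}}|k|^\delta$ with $-1<\delta\le-\frac12$. Then $\rho_1((0,x])=cx^s$ for $x\le1$, where $s=2+2\delta\in(0,1]$, and $0<\lc<\infty$. For $\delta<-\frac12$, Theorem~\ref{thm:derivatives}(ii) applies. In that case Proposition~\ref{prop:crit} shows that the range of Theorem~\ref{thm:gs} is optimal: some $H_f(\lambda,\mu)$ has a ground state in $\cD(N^{1/2})$ if and only if $(\lambda,\mu)\ne(\pm\lc,0)$. We do not classify the ground states at the critical points for general $v$.
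\end{ex}

The first lemma bounds the density of bosons in a ground state by the modulus of continuity of the magnetization. Equation \eqref{eq:pull} is the usual pull-through formula.

\begin{lem}\label{lem:pull}
Let $\psi$ be a normalized ground state of $H_f(\lambda,\mu)$, and put $K=H_f(\lambda,\mu)-E(\lambda,\mu)$ and $r=\av{\psi,S\psi}$. Then $M(\lambda,\mu-)\le r\le M(\lambda,\mu+)$. For almost every $k$,
\begin{equation}\label{eq:pull}
\big(\sqrt2\,a(k)+f(k)\big)\psi=\lambda v(k)(K+\omega(k))^{-1}S\psi .
\end{equation}
If $\mu\ge0$, then for all $x>0$,
\begin{equation}\label{eq:res}
\|(K+x)^{-1}(S-r)\psi\|^2\le\frac{4\,(M(\lambda,\mu+x)-r)}{x^2}.
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:Hf} and the variational principle, $E(\lambda,\mu+x)\le E(\lambda,\mu)-xr$ for all real $x$. This gives the first claim.

Let $\xi\in\cD(\dG(\omega))$ have finitely many bosons, and let $g\in L^2$ be supported in a set on which $\omega$ and $1/\omega$ are bounded. The commutation relations give
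\[
Ka^\dagger(g)\xi=a^\dagger(g)K\xi+a^\dagger(\omega g)\xi+2^{-1/2}\big(\av{\omega f,g}-\lambda\av{v,g}S\big)\xi .
\]
Take the inner product with $\psi$. As $g$ is arbitrary,
\[
\av{\sqrt2\,a(k)\psi,(K+\omega(k))\xi}=\av{(\lambda v(k)S-\omega(k)f(k))\psi,\xi}
\]
for almost every $k$, simultaneously for all $\xi$ in a countable set that spans a core of $K$. Since $K\psi=0$, this implies \eqref{eq:pull}.

For \eqref{eq:res}, put $\eta=E(\lambda,\mu)-E(\lambda,\mu+x)-xr$. Then $0\le\eta\le x(M(\lambda,\mu+x)-r)\le2x$. The operator
\[
Q=H_f(\lambda,\mu+x)-E(\lambda,\mu+x)=K-x(S-r)+\eta
\]
satisfies $0\le Q\le4(K+x)$ and $\av{\psi,Q\psi}=\eta$. Let $\xi=(K+x)^{-1}(S-r)\psi$ and $b=\av{\xi,(K+x)\xi}$. Then $\xi\perp\psi$ and $\av{\xi,Q\psi}=-xb$. The Cauchy--Schwarz inequality for $Q$ gives $x^2b^2\le4b\eta$. Hence $\|\xi\|^2\le b/x\le4\eta/x^3$.
\end{proof}

\begin{prop}\label{prop:criterion}
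Let $\mu\ge0$ and $r=M(\lambda,\mu+)$. Suppose that
\[
\Theta(k)=\frac{|v(k)|^2}{\omega(k)^2}\big(M(\lambda,\mu+\omega(k))-r\big)
\]
is integrable. Then, for $f=r\lambda v/\omega$, the operator $H_f(\lambda,\mu)$ has a normalized ground state $\psi$, unique up to a phase. It satisfies $\av{\psi,S\psi}=r$ and $\|N^{1/2}\psi\|^2\le2\lambda^2\int\Theta$.
\end{prop}
\begin{proof}
With $A=\lambda^2\|\omega^{-1/2}v\|^2$, definition \eqref{eq:Hf} reads
\begin{equation}\label{eq:dressed}
H_f(\lambda,\mu)=\sigma_z+\dG(\omega)-\lambda(S-r)\ph(v)-(\mu+rA)S+\tfrac12r^2A .
\end{equation}

\emph{Step 1: Approximation.} For $\kappa,h>0$, let $M_\kappa(h)$ be the magnetization of the model with dispersion $\omega+\kappa$. Its Ising interaction is $e^{-\kappa|t|}J_{\rho_\lambda}(t)$. So $M_\kappa(h)\to M(\lambda,h)$ as $\kappa\downarrow0$, by Lemma~\ref{lem:classical}(iv). The functions
\[
\Theta_{\kappa,h}=|v|^2\omega^{-2}\big(M_\kappa(h+\omega)-M_\kappa(h)\big)
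\]
are dominated by $|v|^2/(h\omega)$, and therefore converge in $L^1$ as $\kappa\downarrow0$. For $h>\mu$ their limits are at most $\Theta$, by concavity, and these limits tend to $\Theta$ as $h\downarrow\mu$. We can thus choose $h_n\downarrow\mu$ and $\kappa_n\downarrow0$ such that $\Theta_n=\Theta_{\kappa_n,h_n}\to\Theta$ in $L^1$ and $r_n=M_{\kappa_n}(h_n)\to r$.

Let $H_n$ be \eqref{eq:dressed} with $(\omega,\mu,r)$ replaced by $(\omega+\kappa_n,h_n,r_n)$, also in $A$. Its ground state energy $E_n$ tends to $E(\lambda,\mu)$. If the dispersion has a positive lower bound, the spin boson Hamiltonian has a ground state at every coupling and field \cite[Theorem D.1]{HHS22}. By Lemma~\ref{lem:Hf}, $H_n$ therefore has a normalized ground state $\psi_n$. Lemma~\ref{lem:pull} gives $\av{\psi_n,S\psi_n}=r_n$ and
\[
a(k)\psi_n=2^{-1/2}\lambda v(k)\,\xi_n(\omega(k)),\qquad\xi_n(x)=(H_n-E_n+\kappa_n+x)^{-1}(S-r_n)\psi_n .
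\]
By \eqref{eq:res} and the resolvent identity,
\begin{equation}\label{eq:tight}
\|a(k)\psi_n\|^2\le2\lambda^2\Theta_n(k),\qquad\|\xi_n(x)-\xi_n(x')\|\le\frac{2|x-x'|}{xx'} .
\end{equation}

\emph{Step 2: Compactness.} Let $\eps>0$. Choose $0<x_0<\dots<x_l$, and let $\Pi$ be the projection of $L^2$ onto the span $\mathcal V$ of the functions $v\mathbf 1_{\{x_j\le\omega<x_{j+1}\}}$. The number $\av{\psi_n,\dG(1-\Pi)\psi_n}$ is the squared distance of $a(\cdot)\psi_n\in L^2\otimes\cH$ from $\mathcal V\otimes\cH$. We can make it smaller than $\eps$ for all $n$. Indeed, the first bound in \eqref{eq:tight} and the $L^1$ convergence of $\Theta_n$ control the region $\omega\notin[x_0,x_l)$. The second bound controls the rest if the partition is fine.

Since $1-\Gamma(\Pi)\le\dG(1-\Pi)$, we get $\|(1-\Gamma(\Pi))\psi_n\|^2\le\eps$. Also $\|N^{1/2}\psi_n\|^2\le2\lambda^2\int\Theta_n$ is bounded, and $\Gamma(\Pi)\mathbf 1_{\{N\le j\}}$ has finite rank for every $j$. Hence $(\psi_n)$ is precompact. Pass to a subsequence that converges to a unit vector $\psi$.

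By \eqref{eq:relbound}, $\av{\psi_n,\dG(\omega)\psi_n}$ is bounded and $H_f\le H_n+o(1)(1+\dG(\omega))$ as forms. Thus $\limsup_n\av{\psi_n,H_f\psi_n}\le E(\lambda,\mu)$. Closed semibounded forms are lower semicontinuous. So $\psi$ is a ground state and obeys the bound on $N$. Clearly $\av{\psi,S\psi}=r$.

\emph{Step 3: Uniqueness.} After a change of phase in $L^2$, we may assume $v\ge0$. In the representation that diagonalizes $S$ and the fields with real test functions, $\sigma_z+\dG(\omega)$ generates a positivity improving semigroup. The remaining terms of \eqref{eq:dressed} form an infinitesimally bounded multiplication operator. The ground state is therefore simple by \cite[Theorems XIII.43--45]{RS78}, exactly as in \cite[Lemma 3.5, Proposition 3.6]{HHS22}.
\end{proof}

For the converse we have to exclude ground states whose magnetization lies strictly between $-m(\lambda)$ and $m(\lambda)$.

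\begin{lem}\label{lem:extremal}
Let $\lambda>\lc$. Then $v/\omega\notin L^2$. If $H_f(\lambda,0)$ has a ground state, then it has a normalized one with $|\av{\psi,S\psi}|=m(\lambda)$.
\end{lem}
\begin{proof}
Write $m=m(\lambda)>0$. By Corollary~\ref{cor:integral}, Proposition~\ref{prop:criterion} and symmetry, the operators $H_{\pm m\lambda v/\omega}$ have simple ground states, with magnetizations $\pm m$. If $v/\omega$ were in $L^2$, this would contradict Lemma~\ref{lem:Hf}.

In the notation of Section~\ref{subsec:flow}, it follows that $\int_0^{\alpha_0}d\alpha/q(\alpha)=\infty$. In particular $q(0+)=0$. Also $\int_0^{\alpha_0}d\alpha/(\alpha+q(\alpha))=\infty$. Otherwise $\alpha/(\alpha+q(\alpha))\le\int_0^\alpha d\beta/(\beta+q(\beta))$ would tend to zero, so that $1/q\le2/(\alpha+q)$ would be integrable near zero. Proposition~\ref{prop:modulus} with $x=\beta$ now shows that
\begin{equation}\label{eq:leftcont}
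M^{(\beta)}(0+)\to m\qquad\text{as }\beta\downarrow0 .
\end{equation}

Write $\rho^{(\beta)}=(1-\theta)\rho_\lambda$. The density $\theta$ vanishes above $q(\beta)$, takes values in $[0,1-\lambda_0^2/\lambda^2]$, and has $\int\theta\,d\rho_\lambda=\beta$. The measure $\rho^{(\beta)}$ belongs to the form factor $(1-\zeta(\omega))v$, where $\zeta=1-\sqrt{1-\theta}\le\theta/(1+\lambda_0/\lambda)$. Let $\psi$ be any normalized ground state of $H_f(\lambda,0)$. We use it as a trial state for this form factor, with the same $f$. Lemma~\ref{lem:Hf} and \eqref{eq:pull} give
\begin{align*}
p(\rho_\lambda,0)-p(\rho^{(\beta)},0)&\le\lambda\big\langle S\psi,\big(\ph(\zeta(\omega)v)+\Re\av{\zeta(\omega)v,f}\big)\psi\big\rangle\\
&=\int\zeta(x)\Big\langle S\psi,\frac x{K+x}S\psi\Big\rangle\rho_\lambda(dx)
\le\frac{\beta}{1+\lambda_0/\lambda}\Big\langle S\psi,\frac{q(\beta)}{K+q(\beta)}S\psi\Big\rangle .
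\end{align*}
The left hand side is at least $\frac\beta2M^{(\beta)}(0+)^2$. To see this, integrate the lower bound in \eqref{eq:key} along \eqref{eq:path}, and let $T\to\infty$ and $h\downarrow0$. Now divide by $\beta$, let $\beta\downarrow0$ using \eqref{eq:leftcont}, and then let $\lambda_0\uparrow\lambda$. If $P$ is the projection onto $\ker K$, we obtain $\|PS\psi\|\ge m$.

On the other hand, $\|PSP\|\le m$ by Lemma~\ref{lem:pull}. Hence $(PSP)^2=m^2P$, and $PSP$ has an eigenvector in $\ker K$ with eigenvalue $m$ or $-m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gs}}]
Let $\lambda,\mu\ge0$ and $r=M(\lambda,\mu+)$. We first check that $\Theta$ is integrable. For $\mu=0$ and $\lambda>\lc$, this is Corollary~\ref{cor:integral}. In the other cases $M(\lambda,\mu+x)-r\le Cx$, by concavity if $\mu>0$ and by Proposition~\ref{prop:sub} if $\mu=0$ and $\lambda<\lc$. Then $\Theta\le C|v|^2/\omega$.

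Proposition~\ref{prop:criterion}, Lemma~\ref{lem:Hf} and symmetry now give the sufficiency in (i), as well as (ii). Together with Corollary~\ref{cor:integral} and Lemma~\ref{lem:extremal}, they give (iii).

Conversely, let $H_f(\lambda,\mu)$ have a normalized ground state $\psi$. We may assume $\av{\psi,S\psi}=r$. Outside the localized phase this is automatic, by Lemma~\ref{lem:pull}. In the localized phase it follows from Lemma~\ref{lem:extremal}, after replacing $f$ by $-f$ if necessary. With $g=f-r\lambda v/\omega$, equations \eqref{eq:pull} and \eqref{eq:res} give
\[
\int\big\|\big(\sqrt2\,a(k)+g(k)\big)\psi\big\|^2dk\le4\lambda^2\int\Theta<\infty .
\]
We conclude as in \cite{DG04}. Choose $n$ such that the $n$-boson component $\psi^{(n)}$ is nonzero. The $n$-boson component of $a(k)\psi$ is $\sqrt{n+1}\,\psi^{(n+1)}(k,\cdot)$, which is square-integrable in $k$. Hence so is $g(k)\psi^{(n)}$, and $g\in L^2$.
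\end{proof}

\appendix

\section{Lattice Approximation}\label{app:lattice}

Let $T/\delta$ be an integer, and replace $X_t$ by $X_{\delta\lfloor t/\delta\rfloor}$ in the Gibbs weight and in all observables. The a priori law of the spins $\sigma_i=X_{i\delta}$ is a nearest-neighbor Ising ring with coupling $\operatorname{artanh}e^{-2\delta}$. For \eqref{eq:Z} it is a chain. So we obtain a finite ferromagnet with pair couplings $J_{ij}\ge0$ and field $h\delta$. Paths have finitely many jumps, and almost surely none at a given time. By bounded convergence, partition functions and moments converge as $\delta\to0$.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:classical}}]
For finite ferromagnets in a nonnegative field we use the following facts. Products of spins have nonnegative covariances (Griffiths). Third cumulants of spins are nonpositive \cite{GHS70}. For two independent copies $\sigma,\sigma'$, every product of factors $\sigma_i\pm\sigma_i'$ has nonnegative expectation \cite{Gin70}.

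The first two facts give $G\ge0$, monotonicity and concavity in (i), and hence $\chi_T\le M_T/h$. Also $T\chi_T$ is the variance of a nonconstant variable, and $M_T\to1$ because $p_T\ge h-C$.

The upper bound in (ii) says that $u_3(X_0,X_t,X_s)\le0$. The lower bound follows from
\[
0\le\tfrac12\av{(X_0-X_0')(X_s-X_s')(X_t+X_t')}=\av{X_0X_t;X_s}+M_T\big(G(s)-G(s-t)\big)
\]
and the same inequality with $0$ and $t$ exchanged.

The Lee--Yang theorem \cite{LY52} states that the partition function of a finite ferromagnet does not vanish if all fields have positive real part. Let $F=\av{\sigma_0}$ for such fields. Adding a field $\zeta$ with $\Re\zeta>0$ at the origin shows that $1+F\tanh\zeta\ne0$. Thus $\Re F\ge0$ or $F=-1$. The second case is excluded by continuity, since the set of fields is connected and $F>0$ for real ones. Now take the field $h+\sum_{i=1}^nz_i\phi_i$ with $|z_i|\le h/(2n)$. The function $\zeta\mapsto F(2\zeta z)$ has nonnegative real part on the unit disc, so $|F(z)|\le3F(0)\le3$ by the Schwarz lemma. Cauchy's estimate bounds $\partial_{z_1}\cdots\partial_{z_n}F(0)$ by $3(2n/h)^n\le n!\,(17/h)^n$. Letting $\delta\to0$ gives (iii).

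For (iv), first let $h$ be real. Periodizing $J_\rho$ changes the exponent in \eqref{eq:Z} by at most $\int\min\{|t|,T\}J_\rho(t)\,dt=o(T)$. Imposing $X_0=X_T$ changes $\ln Z_T$ by $O(1)$. Indeed, the path on $[T-1,T]$ affects the exponent by $O(1)$, and given the earlier path, $X_T=X_0$ has a priori probability at least $(1-e^{-2})/2$. Replacing $\rho$ by $\rho_j$ changes each pressure by at most $\frac12\|J_\rho-J_{\rho_j}\|_1$. This proves convergence for real $h$. By the Lee--Yang and Hurwitz theorems, the finite volume pressures are analytic in $\Re h>0$, and $\Re\partial_hp_T\ge0$. Their real parts are at most $C+|h|$. Vitali's theorem gives the claim.
\end{proof}

\section{The Delocalized Phase}\label{app:sub}

We adapt the sharpness argument of Aizenman, Barsky and Fern\'andez \cite{ABF87}; see \cite{BG09,CI10} for other continuum versions. We repeat the derivation of their inequality, because its form with $\tanh J_{ij}$ is needed when $\delta\to0$. We use the Simon--Lieb inequality (\cite{Lie80}, cf.\ \cite[Lemma 2.7]{DT16}): for every set $\Lambda\ni0$ of sites,
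\begin{equation}\label{eq:lieb}
\av{\sigma_0}\le\sum_{i\in\Lambda}\av{\sigma_0\sigma_i}_\Lambda\Big(h\delta+\sum_{j\notin\Lambda}\tanh(J_{ij})\av{\sigma_j}\Big),
\end{equation}
where $\av{\cdot}_\Lambda$ is the model on $\Lambda$ with free boundary condition and no field.

\begin{prop}\label{prop:sub}
If $|\lambda|<\lc$, then $M(\lambda,h)\le Ch$ for all $h>0$.
\end{prop}
\begin{proof}
Consider the ring, put $M=\av{\sigma_0}$, and represent the field by a ghost site $\mathfrak g$. Let $[B;\mathcal E]$ be the weight of the pairs of random currents $(\mathbf n_1,\mathbf n_2)$ with sources $B$ and $\emptyset$ and with $\mathbf n_1+\mathbf n_2\in\mathcal E$, divided by the weight of all sourceless pairs. Sources are counted modulo two. The switching lemma (see \cite{ABF87}) gives
\[
1-M^2=[\emptyset;0\nleftrightarrow\mathfrak g],\qquad\av{\sigma_0;\sigma_i}=[0i;0\nleftrightarrow\mathfrak g],\qquad\av{\sigma_0;\sigma_i\sigma_j}=[0ij\mathfrak g;0\nleftrightarrow\mathfrak g].
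\]
Apply \eqref{eq:lieb} to the set $\Lambda$ of sites not connected to $\mathfrak g$ in a sourceless pair, and average over the event $0\in\Lambda$. Given $\Lambda$, the currents inside it are free, so the factor $\av{\sigma_0\sigma_i}_\Lambda$ inserts the sources $0,i$. Hence
\[
M(1-M^2)\le h\partial_hM+M\sum_{(i,j)}\tanh(J_{ij})\,[0i;0\nleftrightarrow\mathfrak g,\,j\leftrightarrow\mathfrak g].
\]
Given the cluster of $0$, the event $j\leftrightarrow\mathfrak g$ has probability $m_j^2$, where $m_j\le M$ is the magnetization at $j$ of the model with this cluster removed. We bound one factor $m_j$ by $M$, and the other inserts the sources $j,\mathfrak g$. So the last bracket is at most $M\,[0ij\mathfrak g;0\nleftrightarrow\mathfrak g,\,0\leftrightarrow i,\,j\leftrightarrow\mathfrak g]$. These events are disjoint for $(i,j)$ and $(j,i)$. Therefore
\begin{equation}\label{eq:abf}
M\le h\partial_hM+M^3+M^2\sum_{\{i,j\}}\tanh(J_{ij})\,\frac{\partial M}{\partial J_{ij}} .
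\end{equation}

For $0\le\tau\le1$, let $M_\tau(h)$ be the magnetization for the flip rate $e^{-\tau}$ and the interaction $e^\tau J_{\rho_\lambda}$. The a priori coupling $\operatorname{artanh}\exp(-2\delta e^{-\tau})$ has a $\tau$-derivative that tends to $\frac12$ as $\delta\to0$. So $\tanh J_{ij}\le3\partial_\tau J_{ij}$ for small $\delta$, and \eqref{eq:abf} becomes
\[
1\le h\partial_h\ln M_\tau+M_\tau^2+\tfrac32\partial_\tau M_\tau^2 .
\]
Integrate over $\tau\in[\tau_0,\tau_1]$, and over fields $y\in[h,1]$ with the measure $dy/y$. Monotonicity in $\tau$ gives
\begin{equation}\label{eq:abfint}
\ln\frac{M_{\tau_0}(h)}h\le\Big(1+\frac3{2(\tau_1-\tau_0)}\Big)\int_h^1M_{\tau_1}(y)^2\,\frac{dy}y .
\end{equation}
Rescaling time turns this model into one with flip rate one, field $e^\tau h$ and interaction $e^{3\tau}J_{\rho_\lambda}(e^\tau t)\le e^{3\tau}J_{\rho_\lambda}(t)$. Thus \eqref{eq:abfint} survives the limits $\delta\to0$ and $T\to\infty$, and in the limit $M_\tau(h)\le M(e^{3\tau/2}\lambda,e^\tau h)$.

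Choose $\tau\in(0,1]$ with $e^{3\tau/2}|\lambda|<\lc$, so that $M_\tau(0+)=0$. Then \eqref{eq:abfint} on $[\tau/2,\tau]$ gives $M_{\tau/2}(h)\le Ch^{1/2}$. A second application, on $[0,\tau/2]$, gives $M(\lambda,h)\le Ch$.
\end{proof}

\section{The Critical Point}\label{app:crit}

\begin{prop}\label{prop:crit}
Let $0<s<1$ and $cx^s\le\rho_1((0,x])\le Cx^s$ for $x\in(0,1]$. Then $\lc<\infty$ and $m(\lc)=0$, and no $H_f(\lc,0)$ has a ground state in $\cD(N^{1/2})$.
\end{prop}
\begin{proof}
The assumption implies that $J_{\rho_1}(t)$ is bounded above and below by multiples of $(1+|t|)^{-1-s}$. So $\lc<\infty$, by the remark after Theorem~\ref{thm:gs}.

\emph{Step 1.} Suppose $m=m(\lc)>0$. Let $q$ now be the quantile function of $\rho_{\lc/2}$, and define $\rho^{(\alpha)}$ by \eqref{eq:path} for $\lc/2\le\lambda\le\lc$ and small $\alpha$. First take $\lambda=\lc$. Since $D_xM_T\le\chi_T$, we have $M^{(0)}(h)\le M^{(\alpha)}(h+\alpha)$. For $z>1$ this gives $m\le M^{(\alpha)}(z\alpha)\le M^{(0)}(z\alpha)$, so $M^{(\alpha)}(z\alpha)\to m$ as $\alpha\downarrow0$. These functions of $z$ are analytic with nonnegative real part on $\Re z>0$. By Vitali's theorem the convergence also holds at $z=\theta:=m/2$. Fix $\alpha_1>0$ with
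\[
M^{(\alpha_1)}(\theta\alpha_1)>\frac{3m}4,\qquad17^2\int_0^{\alpha_1}\frac{q(\alpha)}{(\theta\alpha)^2}\,d\alpha<\frac m8 .
\]
By Lemma~\ref{lem:classical}(iv), the first inequality persists for some $\lambda<\lc$. For this $\lambda$ and any $\mu>0$, put $F(\alpha)=M_T^{(\alpha)}(\mu+\theta\alpha)$. Lemma~\ref{lem:flow} with $n=0$ and Lemma~\ref{lem:classical}(iii) give
\[
F'\le(\theta-F)\chi_T+17^2\,\frac{q(\alpha)+1/T}{(\mu+\theta\alpha)^2}.
\]
Let $T$ be large, and let $\alpha$ decrease from $\alpha_1$ to $0$. The function $F$ starts above $3m/4$, and it loses at most $m/8$ in total as long as $F\ge\theta$. So it never reaches $\theta$. Hence $M(\lambda,\mu)\ge\theta$ for all $\mu>0$, which contradicts $\lambda<\lc$.

\emph{Step 2.} Let $\psi\in\cD(N^{1/2})$ be a normalized ground state of $H_f(\lc,0)$. By Step 1 and Lemma~\ref{lem:pull}, $\av{\psi,S\psi}=0$ and $f(k)=-\sqrt2\av{\psi,a(k)\psi}$. So $f\in L^2$, and we may take $f=0$. Put $G_\psi(t)=\av{S\psi,e^{-|t|K}S\psi}$. By \eqref{eq:pull},
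\[
\int_0^\infty t\,J_{\rho_{\lc}}(t)\,G_\psi(t)\,dt=\|N^{1/2}\psi\|^2<\infty .
\]
Since $G_\psi$ is nonincreasing in $|t|$, this forces $G_\psi(t)=o(t^{s-1})$.

Let $\av{\cdot}_L$ be the model on $[-L,L]$ with free boundary condition and no field. The ground state is simple and overlaps the free one \cite[Proposition 3.6]{HHS22}. So the Feynman--Kac--Nelson formula with two insertions of $S$ (see \cite{HHL14}) gives $\av{X_0X_t}_L\to G_\psi(t)$ as $L\to\infty$. By Griffiths' inequality, $\av{X_0X_t}_L\le G_\psi(t)$. The continuum limit of \eqref{eq:lieb} reads
\[
M(\lambda,h)\le2Lh+\phi_L(\lambda)M(\lambda,h),\qquad
\phi_L(\lambda)=2\av{X_0X_L}_L+\int_{-L}^L\av{X_0X_t}_L\int_{|t'|>L}J_{\rho_\lambda}(t'-t)\,dt'\,dt .
\]
We have $\phi_L(\lc)\le2G_\psi(L)+C\int_0^LG_\psi(t)(L-t)^{-s}dt\to0$. As $\phi_L$ is continuous, $\phi_L(\lambda)<1$ for some $L$ and some $\lambda>\lc$. Then $m(\lambda)=0$, a contradiction.
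\end{proof}

\end{document}
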